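\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\aft}{aft}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}

\title[Unimodality and log-concavity of fake degrees]{Unimodality and log-concavity of the fake degrees of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Billey, Konvalinka and Swanson determined which values the major index takes on the standard Young tableaux of a given shape. They conjectured that its distribution is always parity-unimodal, and that it is unimodal outside an explicit list of shapes. We prove both conjectures for all but finitely many partitions, and we locate every failure of unimodality for large shapes. We also give an asymptotic formula for the individual coefficients which is uniform in the shape. It implies log-concavity outside a bounded number of terms at each end, for every shape that is far enough from a row or column. The same estimates prove the local limit conjecture of Billey, Konvalinka and Swanson, and a conjecture of Chen, Wang and Wang on $q$-Catalan numbers. Our approach is to count the hook lengths that lie in an additive semigroup.
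\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a partition $\lambda\vdash n$, write $\SYT(\lambda)$ for the set of its standard Young tableaux. An entry $i$ of $T\in\SYT(\lambda)$ is a \emph{descent} if $i+1$ lies in a lower row, and the \emph{major index} $\maj(T)$ is the sum of the descents. The numbers
\[ b_{\lambda,k}:=\#\{T\in\SYT(\lambda):\maj(T)=k\} \]
are the \emph{fake degrees} of $S_n$. By a theorem of Lusztig and Stanley \cite[Prop.~4.11]{Sta79}, $b_{\lambda,k}$ is the multiplicity of the irreducible $S^\lambda$ in degree $k$ of the coinvariant algebra. The least value of $\maj$ is $b(\lambda):=\sum_i(i-1)\lambda_i$, so we normalize by setting
\begin{equation}\label{eq:F}
 F_\lambda(q):=q^{-b(\lambda)}\sum_{T\in\SYT(\lambda)}q^{\maj(T)}=\sum_{k=0}^N a_kq^k,\qquad a_k=b_{\lambda,b(\lambda)+k},
\end{equation}
where $N=\deg F_\lambda$. We put $a_k=0$ for $k<0$ and $k>N$. Stanley's $q$-hook length formula shows that $a_k=a_{N-k}$, and that $F_\lambda=F_{\lambda'}$ for the conjugate partition $\lambda'$.

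Billey, Konvalinka and Swanson \cite{BKS20c} asked which fake degrees vanish, when they form a unimodal sequence, and how they can be estimated. Their main theorem \cite[Thm.~1.1]{BKS20c} answers the first question: $a_k>0$ for $0\le k\le N$, unless $\lambda$ is a rectangle with at least two rows and columns and $k\in\{1,N-1\}$. On the second question they conjectured that $F_\lambda$ is always \emph{parity-unimodal}, meaning that $a_0,a_2,\ldots$ and $a_1,a_3,\ldots$ are both unimodal \cite[\S9]{BKS20c}. They also conjectured a complete list of the non-unimodal $F_\lambda$ \cite[Conj.~8.1]{BKS20a}. They checked both conjectures by computer for $n\le50$.

Our main result strengthens positivity to monotonicity for all large shapes.

\begin{Theorem}\label{thm:main}
There is an absolute constant $n_0$ with the following property. Let $\lambda\vdash n\ge n_0$ with $\lambda_1\ge\lambda_1'$, and let $1\le k\le N/2$. Then $a_{k-1}\le a_k$, except in the following cases, in each of which $a_{k-1}>a_k$:
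\begin{enumerate}[(i)]
\item $\lambda$ is a rectangle with at least two rows, and $k=1$;
\item $\lambda=(p,2)$ or $\lambda=(p,2,1,1)$ with $p$ even, and $k=N/2$;
\item $\lambda=(p,2,2)$, and $k=N/2$;
\item $\lambda=(p,4)$ with $p$ even, and $k=N/2-1$.
\end{enumerate}
Furthermore, $a_{k-2}\le a_k$ for all $k\le(N+1)/2$, with no exceptions.
\end{Theorem}

\begin{Corollary}\label{cor:parity}
For every $\lambda\vdash n\ge n_0$, the polynomial $(1+q)F_\lambda(q)$ is unimodal and $F_\lambda$ is parity-unimodal. If $\lambda$ has at least four corners, then $F_\lambda$ is unimodal.
\end{Corollary}

The shapes in (i)--(iv) are the infinite families of \cite[Conj.~8.1]{BKS20a}, so both conjectures hold for $n\ge n_0$. We have not computed $n_0$, and our estimates are far too crude to give $n_0\le51$. The conjectures therefore remain open for the finitely many partitions with $50<n<n_0$. Previously known cases include hooks, by Sylvester's theorem on $q$-binomial coefficients \cite{Syl78}, and two-row shapes of odd size, by work of Reiner and Stanton \cite{RS98}. Stucky \cite{Stu21} proved parity-unimodality for $\lambda=(p,p)$, the case of the $q$-Catalan numbers.

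Most of Theorem~\ref{thm:main} comes from the following answer to the third question. As in \cite{BKS20a}, let $\aft(\lambda):=n-\max(\lambda_1,\lambda_1')$.

\begin{Theorem}\label{thm:saddle}
There is an absolute constant $C$ with the following property. Suppose $\aft(\lambda)\ge C$ and $C\le k\le N/2$. Define $r\in(0,1]$, $\sigma>0$ and $\omega$ by
\[ r\frac{d}{dr}\log F_\lambda(r)=k,\qquad \sigma^2=\Big(r\frac{d}{dr}\Big)^2\log F_\lambda(r),\qquad \omega=\min\big(\aft(\lambda),\sqrt k\big). \]
Then, with absolute implied constants,
\[ a_k=\frac{F_\lambda(r)\,r^{-k}}{\sigma\sqrt{2\pi}}\big(1+O(\omega^{-1})\big)\qquad\text{and}\qquad \frac{a_{k-1}a_{k+1}}{a_k^2}=1-\frac{1+O(\omega^{-1/2})}{\sigma^2}. \]
Moreover, $a_k^2>a_{k-1}a_{k+1}>0$ for all $C\le k\le N-C$.
\end{Theorem}

For $\lambda=(p,p)$, the existence of such a constant $C$ for log-concavity was conjectured by Chen, Wang and Wang \cite[Conj.~4.2]{CWW08}. Neither hypothesis can be dropped. For a hook with long arm and leg the first coefficients are the partition numbers $1,1,2,3,5,\ldots$, which are not log-concave. Bounded aft is excluded by Theorem~\ref{thm:main}.

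We also prove the local limit conjecture \cite[Conj.~4.2]{BKS20b} in full.

\begin{Theorem}\label{thm:llt}
Let $\mu_\lambda$ and $\sigma_\lambda^2$ be the mean and variance of $\maj$ under the uniform distribution on $\SYT(\lambda)$. Uniformly over all $\lambda$ with $\aft(\lambda)\ge1$ and all integers $k$,
\[ \frac{b_{\lambda,k}}{\#\SYT(\lambda)}=\frac{1}{\sigma_\lambda\sqrt{2\pi}}\,e^{-(k-\mu_\lambda)^2/(2\sigma_\lambda^2)}+O\Big(\frac1{\sigma_\lambda\aft(\lambda)}\Big). \]
\end{Theorem}

The central limit theorem for $\maj$ as $\aft(\lambda)\to\infty$ is due to Billey, Konvalinka and Swanson \cite{BKS20a}. M\'eliot and Nikeghbali \cite{MN22} proved a Berry--Esseen bound, and used exponential tilting to obtain sharp large deviation estimates for shapes that converge in the Thoma simplex. Those results concern tail probabilities rather than individual coefficients. For $q$-binomial and $q$-multinomial coefficients, local estimates and central log-concavity appear in \cite{CJZ11,MPP20,Ono25}. Proving unimodality by Fourier analysis is a classical method; see \cite{OR82}.

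The difficulty for general $\lambda$ is to bound $|F_\lambda(q)|$ away from the positive real axis, uniformly in $\lambda$. We use the observation that the sublevel sets of $h\mapsto|1-q^h|/(1-|q|^h)$ are closed under addition. This reduces the bound to counting hook lengths in a semigroup. The same count shows that the first coefficients increase.

The sections are arranged as follows. Section~\ref{sec:background} recalls facts about hook lengths, and Section~\ref{sec:semigroups} proves the semigroup inequalities. Section~\ref{sec:first} treats the first $\lambda_1/2$ coefficients for every $n$. Section~\ref{sec:large} proves Theorem~\ref{thm:saddle}. Section~\ref{sec:bounded} treats bounded aft and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:llt}. Section~\ref{sec:future} describes what remains open.

\section{Background}\label{sec:background}

We assume throughout that $\lambda_1\ge\lambda_1'$, and we write $F=F_\lambda$ and
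\[ m:=\aft(\lambda)=n-\lambda_1. \]
Thus $n\le\lambda_1^2$, and every hook length is less than $2\lambda_1$. We write $A\lesssim B$ if $A\le cB$ for an absolute constant $c>0$, and $A\asymp B$ if $A\lesssim B\lesssim A$.

\subsection{The $q$-Hook Length Formula}
Let $h_c$ be the hook length of the cell $c\in\lambda$. If $\lambda$ has at most $\ell$ rows, put $l_i:=\lambda_i+\ell-i$ for $1\le i\le\ell$. The hook lengths in row $i$ are distinct, and by \cite[Lemma~7.21.1]{Sta99} they form the set
\begin{equation}\label{eq:rows}
 \{1,\ldots,l_i\}\setminus\{l_i-l_j:j>i\}.
\end{equation}
Unless stated otherwise we take $\ell=\lambda_1'$.

\begin{Theorem}[{\cite[Cor.~7.21.5]{Sta99}}]
For every $\lambda\vdash n$,
\begin{equation}\label{eq:stanley}
 F(q)=\frac{\prod_{i=1}^n(1-q^i)}{\prod_{c\in\lambda}(1-q^{h_c})}.
\end{equation}
\end{Theorem}

\begin{Example}
For $\lambda=(3,3,2)$ the coefficients are
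\[ 1,1,2,2,4,4,5,4,5,4,4,2,2,1,1. \]
This sequence is parity-unimodal but not unimodal. So the first assertion of Theorem~\ref{thm:main} does need a lower bound on $n$.
\end{Example}

\subsection{Counting Short Hooks}
Let $H_j:=\#\{c:h_c=j\}$, so that $H_1$ is the number of corners. For real $u\ge0$, let $E(u):=\#\{c:h_c\le u\}$.

\begin{Lemma}\label{lem:subadd}
We have $H_{i+j}\le H_i+H_j$. Consequently $H_j\le jH_1$ and $E(u)\le H_1u^2$, and
\[ E(v)\le16\,(v/u)^2E(u)\qquad\text{for }v\ge u\ge1. \]
\end{Lemma}

\begin{proof}
Let $B=\{l_1,\ldots,l_\ell\}\cup\bZ_{<0}$. By \eqref{eq:rows}, $H_j$ counts the $x\in B$ with $x-j\notin B$. If $x$ is counted by $H_{i+j}$, then either $x$ is counted by $H_i$ or $x-i$ is counted by $H_j$. This proves subadditivity, and the next two bounds follow. For an integer $u\ge1$, with $H_0=0$,
\[ E(2u)=\sum_{j=1}^u(H_{2j-1}+H_{2j})\le\sum_{j=1}^u(H_{j-1}+3H_j)\le4E(u). \]
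Iterating this from $\lfloor u\rfloor\ge u/2$ gives the last bound.
\end{proof}

\section{Hook Lengths in Semigroups}\label{sec:semigroups}

\begin{Definition}
A \emph{semigroup} is a possibly empty set $\Gamma\subset\bZ_{>0}$ which is closed under addition. The positive integers outside $\Gamma$ are its \emph{gaps}. The \emph{defect} of $\Gamma$ with respect to $\lambda\vdash n$ is
\begin{align*}
 \delta(\Gamma)&:=\#\{1\le i\le n:i\in\Gamma\}-\#\{c:h_c\in\Gamma\}\\
 &\phantom{:}=\#\{c:h_c\notin\Gamma\}-\#\{1\le i\le n:i\notin\Gamma\}.
\end{align*}
\end{Definition}

The next lemma combines two known ideas. One is the finiteness of the Wronski map on a Schubert cell \cite{EH83,MTV09}. The other is the semigroup criterion for weighted complete intersections; see \cite[\S3]{GLY26} and the references there. The lemma does not use the convention $\lambda_1\ge\lambda_1'$.

\begin{Lemma}\label{lem:defect}
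For every partition $\lambda$ and every semigroup $\Gamma$, we have $\delta(\Gamma)\ge0$.
\end{Lemma}

\begin{proof}
For $1\le i\le\ell$ let $f_i(z)=z^{l_i}+\sum_jx_{ij}z^j$, where the sum is over $0\le j<l_i$ with $j\notin\{l_1,\ldots,l_\ell\}$. Give $x_{ij}$ degree $l_i-j$. By \eqref{eq:rows}, these degrees are the $n$ hook lengths. The Wronskian of $f_1,\ldots,f_\ell$ is a nonzero constant times $z^n+W_1z^{n-1}+\cdots+W_n$, where $W_i$ is a homogeneous polynomial of degree $i$ in the variables $x$.

We claim that the only common zero of $W_1,\ldots,W_n$ is $x=0$. At a common zero, let $V$ be the span of the $f_i$. Let $e_1>\cdots>e_\ell$ be the orders of vanishing at $z=0$ of the nonzero elements of $V$. The Wronskian vanishes at $0$ to order $\sum e_i-\binom\ell2$, so $\sum e_i=\sum l_i$. The elements of $V$ vanishing to order at least $e_i$ form a space of dimension $i$. This space meets the span of $f_i,\ldots,f_\ell$ in a nonzero polynomial, whose degree is at most $l_i$. Hence $e_i\le l_i$ for every $i$, and equality must hold. It follows that $z^{l_i}\in V$ for every $i$, so $x=0$.

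Now restrict to the coordinate subspace on which only the variables with degree in $\Gamma$ may be nonzero. Its dimension is $\#\{c:h_c\in\Gamma\}$. Each $W_i$ with $i\notin\Gamma$ vanishes identically on it. The remaining $W_i$ therefore cut out the origin, and their number is at least the dimension.
\end{proof}

We need a quantitative form of this inequality.

\begin{Lemma}\label{lem:quant}
If the semigroup $\Gamma$ has a largest gap $x$, and $x\le\lambda_1/2$, then
\[ \delta(\Gamma)\ge\tfrac1{10}\min(x-1,m). \]
If moreover $\lambda$ is not a rectangle, then $\delta(\Gamma)\ge1$.
\end{Lemma}

\begin{proof}
Let $G$ be the set of gaps. If $y\in G$, then every pair $\{i,y-i\}$ with $0<i<y$ meets $G$, so $\#(G\cap[1,y])\ge(y+1)/2$. Applying this to the least gap that is at least $y$ gives
\begin{equation}\label{eq:half}
 \#(G\cap[1,y])\ge y/2\qquad\text{for all integers }0\le y\le x.
\end{equation}

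Let $j\ge1$ be the number of rows longer than $x$. Let $\alpha$ be the partition formed by the rows below row $j$, and let $\beta$ be the partition formed by the columns to the right of column $x$. These sets of cells are disjoint, and their hook lengths are the same as in $\lambda$. Also $|\beta|\ge\lambda_1-x\ge x$. By Lemma~\ref{lem:defect}, at least $\#G$ cells of $\beta$, and at least $\#(G\cap[1,|\alpha|])$ cells of $\alpha$, have hook length in $G$. By \eqref{eq:half},
\[ \delta(\Gamma)\ge\tfrac12\min(x,|\alpha|). \]
This suffices if $j=1$, since then $|\alpha|=m$. It also suffices if $|\alpha|\ge(x-1)/5$.

Suppose instead that $j\ge2$ and $|\alpha|<(x-1)/5$. By \eqref{eq:rows}, the hook lengths in rows $j$ and $j-1$ omit at most $\ell-j$ and $\ell-j+1$ elements of $G$, respectively. Since $\ell-j\le|\alpha|$,
\[ \delta(\Gamma)\ge\#G-2|\alpha|-1\ge\frac{x-1}2-2|\alpha|\ge\frac{x-1}{10}. \]

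Finally, if $\lambda$ is not a rectangle then $m\ge1$. The integer $\delta(\Gamma)$ is then positive for $x\ge2$ by the bound just proved, and it equals $H_1-1\ge1$ for $x=1$.
\end{proof}

For real $u\ge0$, let $M(u)$ be the defect of $\{h:h>u\}$, that is,
\[ M(u):=E(u)-\min(\lfloor u\rfloor,n). \]
Then $M$ is nonnegative and supported on $[1,n]$. Since the hook lengths in the first row are distinct, $M(u)\le m$.

\begin{Corollary}\label{cor:M}
If $2\le y\le n/512$, then
\[ M(y)\ge\tfrac1{30}\min(y,m)\qquad\text{and}\qquad M(u)\lesssim(1+u/y)^2M(y)\quad\text{for all }u\ge0. \]
\end{Corollary}

\begin{proof}
If $y\le\lambda_1/2$, the first bound is Lemma~\ref{lem:quant} with $x=\lfloor y\rfloor$. Otherwise $n=E(4y)\le256E(y)$ by Lemma~\ref{lem:subadd}, so $M(y)\ge n/256-y\ge y$.

If $y\ge m$, then $M(u)\le m\le30M(y)$. If $y<m$, then $E(y)\le M(y)+y\le31M(y)$, and the second bound follows from $M(u)\le E(u)$ and Lemma~\ref{lem:subadd}.
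\end{proof}

\section{The First Coefficients}\label{sec:first}

The results of this section hold for every $n$. The dimension count below follows \cite[\S3]{GLY26}.

\begin{Proposition}\label{prop:first}
If $\lambda$ is not a rectangle, then $a_{k-1}\le a_k$ for $1\le k\le\lambda_1/2$.
\end{Proposition}

\begin{proof}
Let $L=\lfloor\lambda_1/2\rfloor$, and grade $S=\bC[x_c:c\in\lambda]$ by $\deg x_c=h_c$. Choose generic homogeneous elements $g_0,g_1,\ldots,g_L\in S$ of degrees $1,1,2,\ldots,L$. We show that their zero set $Z\subset\bC^n$ has codimension $L+1$.

For a set $I$ of cells, let $T_I$ be the torus of points with support exactly $I$. Let $\Gamma_I$ be the semigroup generated by $\{h_c:c\in I\}$. In each degree belonging to $\Gamma_I$, some monomial is nowhere zero on $T_I$. So by genericity, each $g_j$ with $\deg g_j\in\Gamma_I$ lowers the dimension of the zero set in $T_I$ by one or makes it empty. It therefore suffices to prove
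\[ n-\#I\ge\#\{j:\deg g_j\notin\Gamma_I\}. \]
Let $G=\{1,\ldots,L\}\setminus\Gamma_I$. There is nothing to prove if $G$ is empty. Otherwise $1\in G$, and the right side is $\#G+1$. The set $G$ is the set of gaps of the semigroup $\Gamma=\Gamma_I\cup\bZ_{>L}$, and no cell with $h_c\in G$ lies in $I$. By Lemma~\ref{lem:quant}, $n-\#I\ge\#G+\delta(\Gamma)\ge\#G+1$, as required.

Hence $g_0,\ldots,g_L$ is a regular sequence, and the quotient of $S$ by it has Hilbert series
\[ \frac{(1-q)\prod_{i=1}^L(1-q^i)}{\prod_c(1-q^{h_c})}. \]
This series has nonnegative coefficients and agrees with $(1-q)F(q)$ through degree $L$.
\end{proof}

\begin{Lemma}\label{lem:rect}
If $\lambda$ is a rectangle with $\ell\ge2$ rows, then $(a_0,a_1,a_2)=(1,0,1)$, and $a_{k-1}\le a_k$ for $2\le k\le\lambda_1$.
\end{Lemma}

\begin{proof}
We have $H_j=\min(j,\ell)$ for $j\le\lambda_1$. By \eqref{eq:stanley}, for $k\le\lambda_1$ the coefficient $a_k$ counts multisets of pairs $(j,i)$ with $1\le i<\min(j,\ell)$ whose first coordinates sum to $k$. This gives the first three values. In a nonempty multiset, replace one copy of the lexicographically largest pair $(j,i)$ by $(j+1,i)$. This map is injective and raises the sum by one.
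\end{proof}

\section{Shapes of Large Aft}\label{sec:large}

For $t\ge0$ put $r=e^{-t}$, and let $Y$ be the random variable with $\bP(Y=j)=a_jr^j/F(r)$. With $K(z):=\log F(e^{-z})$, its mean, variance and characteristic function are
\[ \mu=-K'(t),\qquad\sigma^2=K''(t),\qquad\varphi(\theta)=\frac{F(re^{i\theta})}{F(r)}. \]
If $m\ge1$, then $\mu$ decreases strictly from $N/2$ to $0$ as $t$ runs over $[0,\infty)$. We will find parameters $X\ge1$ and $w>0$ such that
\begin{gather}
 \sigma^2\asymp wX^2,\qquad|K^{(j)}(t-i\theta)|\lesssim wX^j\quad\text{for }1\le j\le4,\ |\theta|\le\frac1{512X},\label{eq:A}\\
 |\varphi(\theta)|\lesssim(1+\sigma|\theta|)^{-4}\quad\text{for }|\theta|\le\pi.\label{eq:B}
\end{gather}

\subsection{Bounds on the Characteristic Function}
Fix $t>0$ and $0<\theta\le\pi$. For real $u>0$ put
\[ \rho(u):=\frac{|1-e^{-u(t-i\theta)}|}{1-e^{-ut}}=\Big(1+\frac{\sin^2(u\theta/2)}{\sinh^2(ut/2)}\Big)^{1/2}, \]
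so that $1\le\rho(u)\le\coth(ut/2)$. By \eqref{eq:stanley},
\begin{equation}\label{eq:Psi}
 \Psi(\theta):=-\log|\varphi(\theta)|=\sum_{c\in\lambda}\log\rho(h_c)-\sum_{j=1}^n\log\rho(j).
\end{equation}

\begin{Lemma}\label{lem:layer}
For $s\ge0$, the set $\Gamma_s:=\{h\in\bZ_{>0}:\rho(h)\le e^s\}$ is a semigroup, and
\[ \Psi(\theta)=\int_0^\infty\delta(\Gamma_s)\,ds. \]
\end{Lemma}

\begin{proof}
With $q=re^{i\theta}$, we have
\[ |1-q^{a+b}|\le|1-q^a|+r^a|1-q^b|\qquad\text{and}\qquad1-r^{a+b}=(1-r^a)+r^a(1-r^b). \]
Hence $\rho(a+b)\le\max(\rho(a),\rho(b))$. For the formula, note that $\log\rho(h)$ is the measure of $\{s\ge0:h\notin\Gamma_s\}$, and use \eqref{eq:Psi}.
\end{proof}

By Lemma~\ref{lem:defect} the integrand is nonnegative, so any range of $s$ gives a lower bound for $\Psi$. We use two ranges.

\begin{Lemma}\label{lem:two}
The following bounds hold.
\begin{enumerate}[(a)]
\item If $4\le y\le\min(1/t,1/\theta,n/512)$, then $\Psi(\theta)\gtrsim M(y)\,y^2\theta^2$.
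\item If $y_1\ge10/\theta$ and $0<y_2\le\min(1/t,\lambda_1/2)$, then
\[ \Psi(\theta)\ge\frac{\min(y_1,m)}{20}\log\frac{y_2}{6y_1}. \]
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The function $\rho$ is strictly decreasing on $(0,\pi/\theta]$. For $u\ge\pi/\theta$ we have $\rho(u)\le\coth(\pi t/(2\theta))=\rho(\pi/\theta)$. So if $y/2\le u\le y$ and $s=\log\rho(u)$, then $\Gamma_s=\{h:h\ge u\}$. For non-integer $u$ its defect is $M(u)$, and $M(u)\gtrsim M(y)$ by Corollary~\ref{cor:M}. Therefore
\[ \Psi(\theta)\gtrsim M(y)\log\frac{\rho(y/2)}{\rho(y)}. \]
With $R=r^{y/2}\in[e^{-1/2},1)$,
\[ \frac{\rho(y)^2}{\rho(y/2)^2}=\frac{|1+Re^{iy\theta/2}|^2}{(1+R)^2}=1-\frac{2R\,(1-\cos(y\theta/2))}{(1+R)^2}. \]
Since $y\theta\le1$, the logarithm above is $\gtrsim y^2\theta^2$.

(b) We may assume $6y_1\le y_2$. As $u$ runs over $[y_1,2y_1]$, the angle $u\theta/2$ covers an interval of length greater than $3\pi/2$. That interval contains a translate of $[\pi/4,3\pi/4]$ by a multiple of $\pi$. The corresponding interval of $u$ has length $\pi/\theta\ge1$, so it contains an integer $h_0$. As $y_1t\le1/6$,
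\[ \rho(h_0)\ge\frac1{\sqrt2\,\sinh(y_1t)}\ge\frac1{2y_1t}. \]
On the other hand, $\rho(h)\le1+2/(y_2t)\le3/(y_2t)$ for all $h>y_2$. So whenever $3/(y_2t)\le e^s<1/(2y_1t)$, the semigroup $\Gamma_s$ has a largest gap, and that gap lies in $[y_1,y_2]$. Since $y_1>2$, Lemma~\ref{lem:quant} gives $\delta(\Gamma_s)\ge\min(y_1,m)/20$. These $s$ form an interval of length $\log(y_2/(6y_1))$.
\end{proof}

\begin{Proposition}\label{prop:smallt}
There is an absolute constant $X_0$ such that, if $m\ge512X_0$ and $0\le t\le1/X_0$, then \eqref{eq:A} and \eqref{eq:B} hold with
\[ X=\min(1/t,\,n/512)\qquad\text{and}\qquad w=M(X)\ge\tfrac1{30}\min(X,m). \]
\end{Proposition}

\begin{proof}
The implied constants below do not depend on $X_0$, which is chosen last. Note that $X\ge X_0$.

Let $\eta(\zeta)=\zeta/(e^\zeta-1)$. Since $\frac{\partial}{\partial u}\log(1-e^{-uz})=\eta(uz)/u$, formula \eqref{eq:stanley} gives
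\[ K(z)=\int_1^nM(u)\,\eta(uz)\,\frac{du}u,\qquad K^{(j)}(z)=\int_1^nM(u)\,u^{j-1}\eta^{(j)}(uz)\,du. \]
Suppose $z=t-i\theta$ with $|\theta|\le1/(512X)$, and $u\le n$. Then $\zeta=uz$ lies in the region
\[ \operatorname{Re}\zeta\ge0,\qquad|\operatorname{Im}\zeta|\le\max(1,\operatorname{Re}\zeta). \]
There $\eta$ is analytic, and $|\eta^{(j)}(\zeta)|\lesssim e^{-\operatorname{Re}\zeta/2}$ for $j\le4$. Also $e^{-ut/2}\lesssim e^{-u/(2X)}$ for $u\le n$. Corollary~\ref{cor:M} now gives
\[ |K^{(j)}(z)|\lesssim w\int_0^\infty(1+u/X)^2u^{j-1}e^{-u/(2X)}\,du\lesssim wX^j. \]
Next, $\eta''(\zeta)=e^\zeta\big((\zeta-2)e^\zeta+\zeta+2\big)/(e^\zeta-1)^3$ is positive for $\zeta>0$, and $\eta''(0)=1/6$. For $X/2\le u\le X$ we have $ut\le1$ and $M(u)\gtrsim w$. This range alone gives $\sigma^2\gtrsim wX^2$, which proves \eqref{eq:A}.

For \eqref{eq:B} we may assume $t>0$ by continuity, and $\theta>0$ by symmetry. If $\theta\le1/X$, then Lemma~\ref{lem:two}(a) with $y=X$ gives $\Psi(\theta)\gtrsim\sigma^2\theta^2$, which suffices. Now let $\theta>1/X$. We show that $\Psi(\theta)\ge4\log(1+\sigma\theta)$ when $X_0$ is large. We will use two facts. First, Lemma~\ref{lem:two}(a) with $y=1/\theta$ and Corollary~\ref{cor:M} give
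\begin{equation}\label{eq:mid}
 \Psi(\theta)\gtrsim\min(1/\theta,m)\qquad\text{for }1/X<\theta\le1/4.
\end{equation}
Second, $w\le\min(m,E(X))$, so $\sigma^2\lesssim\min(mX^2,H_1X^4)$.

\medskip\noindent\textbf{Case 1: $m\le X^{1/4}$.}
Here $\lambda_1=n-m\ge2X$, so we may take $y_2=X$ in Lemma~\ref{lem:two}(b). If $\theta\le1/m$, take $y_1=10/\theta$ to get $\Psi(\theta)\ge\frac m{20}\log(\theta X/60)$. In this range we also have $\Psi(\theta)\gtrsim m$ by \eqref{eq:mid}. If $\theta>1/m$, take $y_1=10m$ to get $\Psi(\theta)\ge\frac m{20}\log(X^{3/4}/60)$. In both ranges
\[ \Psi(\theta)\gtrsim m\,(1+\log(\theta X)). \]
This suffices, since $\sigma\theta\lesssim\sqrt m\,\theta X$ and $m$ is large.

\medskip\noindent\textbf{Case 2: $m>X^{1/4}$ and $H_1\le X^2$.}
If $\theta\le X^{-1/4}$, then $\Psi(\theta)\gtrsim X^{1/4}$ by \eqref{eq:mid}. If $\theta>X^{-1/4}$, the same bound follows from Lemma~\ref{lem:two}(b) with $y_1=10X^{1/4}$ and $y_2=X^{1/2}$. This choice of $y_2$ is allowed because $X\le n/512\le\lambda_1^2/512$. The bound suffices, since $\sigma\lesssim X^3$ and $X$ is large.

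\medskip\noindent\textbf{Case 3: $H_1>X^2$.}
Then $X<\sqrt n<n/512$, so $X=1/t$ and $\theta>t$. Hence $\rho(1)^2\ge3/2$, and \eqref{eq:Psi} gives
\[ \Psi(\theta)\ge\frac{H_1}5-\int_0^\infty\log\coth(ut/2)\,du=\frac{H_1}5-\frac{\pi^2X}4\ge\frac{H_1}6. \]
This suffices, since $\sigma^2\lesssim H_1^3$ and $H_1$ is large.
\end{proof}

We now fix $X_0$, so constants depending on it are absolute.

\begin{Proposition}\label{prop:larget}
If $t\ge1/X_0$ and $\mu$ exceeds a suitable absolute constant, then \eqref{eq:A} and \eqref{eq:B} hold with $X=1$ and $w=H_1r$.
\end{Proposition}

\begin{proof}
We have $K(z)=\sum_{j=1}^n(H_j-1)\sum_{d\ge1}e^{-djz}/d$, and $|H_j-1|\le jH_1$ by Lemma~\ref{lem:subadd}. Since $r$ is bounded away from $1$, the first four derivatives of $K$ are $O(H_1r)$ on the line $\operatorname{Re}z=t$. In particular $\mu\lesssim H_1r$, so $H_1$ is large.

From $\rho(j)^2=1+4r^j\sin^2(j\theta/2)/(1-r^j)^2$ we get
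\[ \log\rho(1)\gtrsim r\theta^2\qquad\text{and}\qquad\sum_{j\ge2}\log\rho(j)\lesssim r\theta^2. \]
By \eqref{eq:Psi}, $\Psi(\theta)\ge(H_1-1)\log\rho(1)-\sum_{j\ge2}\log\rho(j)\gtrsim H_1r\theta^2$ for $0<\theta\le\pi$. Letting $\theta\to0$ gives $\sigma^2\gtrsim H_1r$. Thus \eqref{eq:A} holds and $\Psi(\theta)\gtrsim\sigma^2\theta^2$, which implies \eqref{eq:B}.
\end{proof}

\subsection{Fourier Inversion}
Assume \eqref{eq:A} and \eqref{eq:B}, with $w\gtrsim1$. Let $\chi(v)=\varphi(v/\sigma)e^{-i\mu v/\sigma}$ for $|v|\le\pi\sigma$, and let $\chi(v)=0$ otherwise. For every integer $j$,
\begin{equation}\label{eq:inv}
 \bP(Y=j)=\frac1{2\pi\sigma}\int_{-\infty}^\infty\chi(v)\,e^{-i(j-\mu)v/\sigma}\,dv.
\end{equation}

\begin{Lemma}\label{lem:edge}
Let $\gamma=K'''(t)/(6\sigma^3)$, and write $\chi(v)=e^{-v^2/2}(1+i\gamma v^3)+\varepsilon(v)$. Then
\[ \gamma=O(w^{-1/2}),\qquad\int|\varepsilon(v)|\,dv=O(w^{-1}),\qquad\int v^2|\varepsilon(v)|\,dv=O(w^{-1/2}). \]
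\end{Lemma}

\begin{proof}
The bound on $\gamma$ is immediate from \eqref{eq:A}. For a small absolute constant $c>0$ and $|v|\le c\sqrt w$, Taylor's theorem and \eqref{eq:A} give
\[ \log\chi(v)=-v^2/2+i\gamma v^3+O(v^4/w), \]
where the last two terms have total modulus at most $v^2/4$. Hence $|\varepsilon(v)|\lesssim w^{-1}(v^4+v^6)e^{-v^2/4}$ in this range. For $|v|>c\sqrt w$ we have $|\varepsilon(v)|\lesssim v^{-4}$ by \eqref{eq:B}. Integrating these bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:saddle}]
Choose $t\ge0$ with $\mu=k$. If $C$ is large, then Proposition~\ref{prop:smallt} or Proposition~\ref{prop:larget} applies. In either case $k\lesssim wX$ by \eqref{eq:A}. This gives $w\gtrsim\sqrt k$ when $X\le\sqrt k$. When $X>\sqrt k$ we are in the setting of Proposition~\ref{prop:smallt}, and $w\gtrsim\min(\sqrt k,m)$. So $w\gtrsim\omega$ always, and $\sigma^2\gtrsim w$.

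Put $\pi_j=\bP(Y=k+j)$. We use \eqref{eq:inv} to express $\pi_0$, $\pi_1+\pi_{-1}-2\pi_0$ and $\pi_1-\pi_{-1}$ as integrals of $\chi(v)$ against $1$, $2\cos(v/\sigma)-2$ and $-2i\sin(v/\sigma)$. Odd integrands contribute nothing, so Lemma~\ref{lem:edge} gives
\[ \pi_0=\frac{1+O(w^{-1})}{\sigma\sqrt{2\pi}},\qquad\pi_1+\pi_{-1}-2\pi_0=-\frac{1+O(w^{-1/2})}{\sigma^3\sqrt{2\pi}},\qquad\pi_1-\pi_{-1}=O\Big(\frac1{\sigma^2\sqrt w}\Big). \]
The first estimate is the formula for $a_k$. The other two give
\[ \frac{a_{k-1}a_{k+1}}{a_k^2}=\frac{(\pi_1+\pi_{-1})^2-(\pi_1-\pi_{-1})^2}{4\pi_0^2}=1-\frac{1+O(w^{-1/2})}{\sigma^2}. \]
For large $C$ the right side lies strictly between $0$ and $1$. The range $N/2<k\le N-C$ follows by symmetry.
\end{proof}

\begin{Corollary}\label{cor:strict}
If $m\ge C$, then $a_{k-1}<a_k$ for $C\le k\le N/2$.
\end{Corollary}

\begin{proof}
The ratios $R_k=a_k/a_{k-1}$ decrease strictly for $C\le k\le N+1-C$, and $R_kR_{N+1-k}=1$. Hence $R_k>1$ when $C\le k<N+1-k$.
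\end{proof}

\section{Shapes of Bounded Aft}\label{sec:bounded}

Fix $\nu\vdash m\ge1$, and let $\lambda=(p,\nu)$ with $p$ large. In this section implied constants may depend on $m$. Applying \eqref{eq:rows} to the first row with $\ell=m+1$ gives
\begin{equation}\label{eq:short}
 F(q)=\frac{\prod_{i=1}^m(1-q^{d_i})}{\prod_{c\in\nu}(1-q^{h_c})},\qquad d_i:=p+i-\nu_i.
\end{equation}
Let $P(j)$ be the coefficient of $q^j$ in $(1-q)/\prod_{c\in\nu}(1-q^{h_c})$, so that $P(j)=0$ for $j<0$. Writing $d_S=\sum_{i\in S}d_i$, we have
\begin{equation}\label{eq:Delta}
 \Delta_k:=a_k-a_{k-1}=\sum_{S\subset\{1,\ldots,m\}}(-1)^{\#S}P(k-d_S).
\end{equation}
By Proposition~\ref{prop:first}, we need only consider $p/2<k\le N/2$.

If $\nu=(1^m)$, then $F$ is a $q$-binomial coefficient, which is unimodal by Sylvester's theorem \cite{Syl78}. We exclude this case from now on.

\subsection{Aft Two and Three}
Here only the terms with $\#S\le1$ contribute to \eqref{eq:Delta}.

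For $\nu=(2)$ we have $(d_i)=(p-1,p+2)$ and $N=2p-2$. Also $P(j)=1$ for even $j\ge0$, and $P(j)=0$ otherwise. So $\Delta_k<0$ only if $p$ is even and $k=p-1=N/2$. In that case $\Delta_k=-1$ and $\Delta_{k-1}=1$.

For $\nu=(2,1)$ we have $(d_i)=(p-1,p+1,p+3)$ and $N=3p-2$. Also $P(j)=\lfloor j/3\rfloor+1$ for $j\ge-3$. If $k<p$, then $\Delta_k\ge P(k)-1\ge0$. If $k\ge p$, then $\Delta_k=p-\lceil2k/3\rceil\ge0$, because the $d_i$ represent all residues modulo $3$.

For $\nu=(3)$ we have $(d_i)=(p-2,p+2,p+3)$ and $N=3p-3$. Also
\[ P(j)=\frac{2j+5}{12}+\frac{(-1)^j}4+e(j)\qquad\text{for }j\ge-4, \]
where $e(j)=\frac13,-\frac13,0$ for $j\equiv0,1,2\pmod3$. If $p/2<k\le p-2$, then $\Delta_k\ge P(k)-1\ge0$. If $k\ge p-1$, then
\[ \Delta_k=\frac{3p-2-2k}6+\frac{(-1)^k-(-1)^{k-p}}4+e(k)\ge\frac16-\frac12-\frac13>-1. \]
Since $\Delta_k$ is an integer, it is nonnegative.

\subsection{Aft at Least Five}\label{ssec:five}
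We set up notation for all $m\ge4$. Write $x_+=\max(x,0)$, and put
\[ \Pi=\prod_{c\in\nu}h_c,\qquad s=\frac12\Big(\sum_{c\in\nu}h_c-1\Big),\qquad D=\frac{N+1}2-k\ge\frac12. \]
The generating function of $P$ has negative degree. At $q=e^{-z}$ it equals $z^{1-m}e^{sz}(1+O(z^2))/\Pi$, so its pole at $q=1$ contributes
\begin{equation}\label{eq:pole}
 \frac{(j+s)_+^{m-2}}{(m-2)!\,\Pi}+O\big((1+|j|)^{m-4}\big)
\end{equation}
to $P(j)$. By Lemma~\ref{lem:defect} for $\nu$ and the semigroup of multiples of $d$, a pole at a primitive $d$th root of unity with $d\ge2$ has order at most $m/d$. Let
\[ B(x)=\sum_S(-1)^{\#S}\frac{(x-d_S)_+^{m-1}}{(m-1)!} \]
be the convolution of the indicator functions of the intervals $[0,d_i]$. It is symmetric about $x_0=\frac12\sum_id_i$, and $x_0-(k+s)=D$.

Now let $m\ge5$. Then $\lfloor m/2\rfloor-1\le m-4$, so the other poles are absorbed by the error in \eqref{eq:pole}. Therefore
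\[ \Delta_k=B'(k+s)/\Pi+O(p^{m-4}). \]
As $p\to\infty$, the function $y\mapsto p^{1-m}B(py)$ and its first two derivatives converge uniformly to those of $B_m$, the $m$-fold convolution of the indicator function of $[0,1]$. From $B_m'(y)=B_{m-1}(y)-B_{m-1}(y-1)$ and induction, $B_m'>0$ on $(0,m/2)$. Also $B_m''(m/2)=2B_{m-1}'(m/2)<0$. Since $B'(x_0)=0$, it follows that for large $p$,
\[ B'(x)\gtrsim p^{m-3}(x_0-x)\qquad\text{for }p/2\le x\le x_0. \]
Thus $\Delta_k\gtrsim p^{m-3}D>0$ for $p/2<k\le N/2$.

\subsection{Aft Four}
The relevant data are as follows, where $\Pi_o$ is the product of the odd hook lengths of $\nu$.
\[
\begin{array}{c|c|c|c|c}
\nu&(d_i)&\text{hook lengths}&\Pi_o&N/2\\ \hline
(4)&p-3,\ p+2,\ p+3,\ p+4&1,2,3,4&3&2p-2\\
(2,2)&p-1,\ p,\ p+3,\ p+4&1,2,2,3&3&2p-1\\
(3,1)&p-2,\ p+1,\ p+3,\ p+4&1,1,2,4&1&2p-1\\
(2,1,1)&p-1,\ p+1,\ p+2,\ p+4&1,1,2,4&1&2p-1
\end{array}
\]
In each case the pole at $q=-1$ is double, and all poles other than $\pm1$ are simple. Hence
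\[ 2\Pi\,P(j)=(j+s)_+^2+(-1)^j\,\Pi_o\,j_+ +O(1). \]
The terms of \eqref{eq:Delta} with $\#S\ge2$ are $O(1)$. Exactly two of the $d_i$ are even, so the alternating terms with $\#S=1$ cancel up to $O(1)$. With $x=k+s$, this leaves
\[ 2\Pi\,\Delta_k=x^2-\sum_{i=1}^4(x-d_i)_+^2+(-1)^k\,\Pi_o\,k+O(1). \]
This is positive for $p/2<k<p$. For $k\ge p$ we have $\sum_i(x-d_i)_+^2=(2x-x_0)^2+O(1)$, and so
\[ 2\Pi\,\Delta_k=D\,(3k-2p)+(-1)^k\,\Pi_o\,k+O(D). \]
If $D\ge4$, the right side is at least $(D-3)k-O(D)$, which is positive. If $D<4$, then $k=2p+O(1)$, and
\begin{equation}\label{eq:four}
 \Pi\,\Delta_k=p\,\big(2D+(-1)^k\,\Pi_o\big)+O(1).
\end{equation}
For $k=N/2,\ N/2-1,\ N/2-2,\ N/2-3$, the coefficient of $p$ in \eqref{eq:four} takes the values
\[ 4,0,8,4\ \text{ for }(4);\qquad-2,6,2,10\ \text{ for }(2,2);\qquad0,4,4,8\ \text{ for }(3,1)\text{ and }(2,1,1). \]
This settles $\nu=(2,2)$, and it leaves one value of $k$ in each of the other three cases. We compute these exactly, writing $p=2u$ or $p=2u+1$.

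For $\nu=(4)$ we have $P(2i)=P(2i+3)=R(i+3)$ for $i\ge0$, where
\[ R(y)=\frac{y^2}{12}-\frac7{72}-\frac{(-1)^y}8+\frac29\cos\frac{2\pi y}3 \]
is the integer nearest to $y^2/12$. By \eqref{eq:Delta},
\[ \Delta_{2p-3}=P(2p-3)-P(p)-P(p-5)-P(p-6)-P(p-7). \]
This equals
\begin{align*}
R(2u)-R(u+3)-R(u)-R(u-1)-R(u-2)&=-1&&\text{if }p=2u,\\
R(2u+1)-R(u+2)-R(u+1)-R(u)-R(u-1)&=0&&\text{if }p=2u+1.
\end{align*}

For the last two shapes, $P(j)=\big\lfloor(\lfloor j/2\rfloor+2)^2/4\big\rfloor$ for $j\ge0$. So $P(2p-1)$ is $u^2+u$ if $p=2u$, and $(u+1)^2$ if $p=2u+1$. For $\nu=(3,1)$,
\[ \Delta_{2p-1}=P(2p-1)+1-\big(P(p+1)+P(p-2)+P(p-4)+P(p-5)\big). \]
The sum in parentheses is $u^2+u+1$ or $u^2+2u+2$ respectively, so $\Delta_{2p-1}=0$ for both parities. For $\nu=(2,1,1)$,
\[ \Delta_{2p-1}=P(2p-1)-\big(P(p)+P(p-2)+P(p-3)+P(p-5)\big). \]
The sum in parentheses is $u^2+u+1$ or $(u+1)^2$ respectively. So $\Delta_{2p-1}=-1$ for even $p$, and $\Delta_{2p-1}=0$ for odd $p$.

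\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:parity}]
Let $C$ be as in Theorem~\ref{thm:saddle}, and take $n\ge4C^2$, so that $\lambda_1/2\ge C$. Suppose first that $m\ge C$. Corollary~\ref{cor:strict} covers $C\le k\le N/2$, while Proposition~\ref{prop:first} and Lemma~\ref{lem:rect} cover $k\le C$. The only exception is (i).

If $m=0$, then $F=1$. If $1\le m<C$, there are finitely many choices of $\nu$, and for large $n$ the shape is not a rectangle. Proposition~\ref{prop:first} and the computations in this section then give exactly the exceptions (ii)--(iv).

For the last assertion, note that $a_k-a_{k-2}=\Delta_k+\Delta_{k-1}$, and that $\Delta_{(N+1)/2}=0$ when $N$ is odd. Each exceptional shape has a single negative $\Delta_k$ with $k\le N/2$. It is offset by each adjacent difference with index at most $N/2$. Indeed, $(\Delta_0,\Delta_1,\Delta_2)=(1,-1,1)$ for rectangles, and $\Delta_{N/2-1}=1=-\Delta_{N/2}$ for $(p,2)$ with $p$ even. For $m=4$ the claim follows from the values listed after \eqref{eq:four}.

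By symmetry, we also get $a_k\le a_{k-2}$ for $k\ge(N+2)/2$. The numbers $a_k-a_{k-2}$ are the successive differences of the coefficients of $(1+q)F(q)$, so that polynomial is unimodal and $F$ is parity-unimodal. Finally, the shapes in (i)--(iv) have at most three corners.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:llt}]
Take $t=0$, so that $Y$ is distributed as $\maj-b(\lambda)$. If $m\ge512X_0$, then Proposition~\ref{prop:smallt} applies with $X=n/512$ and $w\gtrsim m$. The distribution of $Y$ is symmetric, so $\gamma=0$. The claim follows from \eqref{eq:inv} and Lemma~\ref{lem:edge}.

If $1\le m<512X_0$, it suffices to show that $a_k/F(1)=O(1/\sigma_\lambda)$, and we may assume that $p=\lambda_1$ is large. By \eqref{eq:short}, we have $a_k=O(p^{m-1})$ and $F(1)\asymp p^m$. Also $\sigma_\lambda\le N=O(p)$, which completes the proof.
\end{proof}

\section{Future Work}\label{sec:future}

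The main problem left open is to remove $n_0$ from the parity-unimodality statement. Explicit constants in Sections~\ref{sec:large} and~\ref{sec:bounded} would reduce it to a definite finite computation, but much sharper estimates would be needed to make that computation feasible.

An algebraic proof would avoid this. In the notation of Lemma~\ref{lem:defect}, the complete intersection $\bC[x]/(W_1,\ldots,W_n)$ has Hilbert series $F_\lambda$. It would suffice to find an element of degree two whose multiplication map from degree $k-2$ to degree $k$ is injective for all $k\le(N+1)/2$. Theorem~\ref{thm:main} shows that for large $n$ there is no numerical obstruction to this, while for the shapes in (i)--(iv) no element of degree one has the corresponding property.

\end{document}
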